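\documentclass[11pt,fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\ad}{\mathrm{ad}\,}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\title{Dunkl monogenics and the Bannai--Ito algebra\\ for arbitrary parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\hrule
\begin{abstract}
\noindent
The Dunkl monogenics of degree $N$ for the group $\ZZ_2^n$ are studied as a representation of the higher rank Bannai--Ito algebra, for all $n\geqslant3$, all $N$ and all complex parameters $\mu_1,\dots,\mu_n$. They form a multiple of a single module, whose dimension, composition factors and submodules are determined. The answer is symmetric in the $n+1$ numbers $-2\mu_1,\dots,-2\mu_n$ and $2N+n-1+2\sum\mu_i$. The module is irreducible if and only if none of these numbers is an odd integer between $1$ and $N$. Its dimension exceeds the generic one if and only if all of them are, and it then has infinitely many submodules. For any finite reflection group and any multiplicity function, the dimension and the submodules are expressed in terms of the polynomial representation of the Cherednik algebra and a localization of it.

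\medskip
\noindent\textbf{AMS classification numbers:} 81Q05, 17B10, 33C52
\end{abstract}
\hrule

\section{Introduction}
This paper determines how the Bannai--Ito algebra acts on Dunkl monogenics when no restriction is placed on the parameters, the degree or the number of variables.

In its simplest form, the Bannai--Ito algebra has three generators subject to
\begin{align}\label{BI}
\{K_1,K_2\}=K_3+\omega_3,\qquad \{K_2,K_3\}=K_1+\omega_1,\qquad \{K_3,K_1\}=K_2+\omega_2,
\end{align}
with central $\omega_i$. It originates in the theory of the Bannai--Ito polynomials \cite{TVZ}, and its finite-dimensional irreducible modules were classified in \cite{Huang1}. Dunkl monogenics are the homogeneous spinor-valued polynomials annihilated by the Dirac operator in which Dunkl operators \cite{Dunkl} take the place of the partial derivatives.

The two subjects were linked by De Bie, Genest and Vinet \cite{DGV1}. For the group $\ZZ_2^3$, they realized \eqref{BI} by symmetries of the spherical Dirac--Dunkl operator. Assuming $\mu_1,\mu_2,\mu_3\geqslant0$, they showed that the monogenics of degree $N$ form two copies of an irreducible module of dimension $N+1$. In \cite{DGV2} they passed to $\ZZ_2^n$, with positive parameters and a Bannai--Ito algebra of higher rank. Symmetry algebras for other reflection groups were introduced in \cite{DOV}. Irreducible unitary modules have been obtained from monogenics for dihedral groups in dimension three \cite{DLOV}, and from Dunkl harmonics for general groups at generic unitary parameters \cite{CM}.

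The work closest to the present one is that of Huang \cite{Huang2}, who took $n=3$ and allowed the $\mu_i$ to be real of either sign. Let $\tau_i=-2\mu_i$ if this is a positive odd integer, and $\tau_i=\infty$ otherwise. Huang proved that the space of monogenics has dimension $2(N+1)$ if $N<\max\tau_i$ or $N+1\geqslant\tau_1+\tau_2+\tau_3$, and he described the module in four ranges of $N$. These ranges omit, among others, all degrees with $\max\tau_i\leqslant N<\tau_1+\tau_2+\tau_3$.

Here the problem will be solved for all $n\geqslant3$, all $N\geqslant0$ and all $\mu\in\CC^n$. The monogenics will be seen to form a multiple of a module $M$ whose structure depends only on the numbers
\begin{align}\label{t}
t_0=2N+n-1+2(\mu_1+\dots+\mu_n),\qquad t_i=-2\mu_i,\quad i=1,\dots,n,
\end{align}
and is symmetric in them. Let $I$ be the set of indices $i\in\{0,\dots,n\}$ for which $t_i$ is an odd integer with $1\leqslant t_i\leqslant N$. It will be shown that $M$ is irreducible exactly when $I$ is empty. If $|I|\leqslant n$, then $M$ has the generic dimension, has no repeated composition factor, and its submodules are the up-sets of an explicit family of subsets of $I$. If $|I|=n+1$, the dimension jumps, one composition factor occurs $n$ times, and the submodules form continuous families governed by the hyperplanes $c_i=c_j$ of $\CC^{n+1}$. The full statement is Theorem~\ref{main}. Part of the argument applies to every finite reflection group and leads to Theorem~\ref{general}.

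For general parameters there is no positive scalar product, and both the Fischer decomposition and the Cauchy--Kovalevskaia (CK) isomorphism can fail. We shall instead compare the submodules of $M$ with those of the polynomial representation of the Cherednik algebra. This comparison works when $t_0$ is not a positive odd integer. A symmetry exchanging $t_0$ with another $t_i$ will then leave only the case where all the $t_i$ are positive odd integers, which will be treated separately.

The contents are arranged in the following way.
\begin{itemize}
\item Section 2: Dirac--Dunkl operators, scalar model, weight modules of $\mathfrak{osp}(1|2)$
\item Section 3: Symmetries, modules generated by monogenics
\item Section 4: Submodules of $M$, CK map and exchange symmetry
\item Section 5: Structure theorem, irreducibility, the case of $S^2$
\item Section 6: Arbitrary reflection groups
\end{itemize}

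\section{Dirac--Dunkl operators for $\ZZ_2^n$}
In this section, we fix the notation, separate off the spinor variable, and collect the facts about $\mathfrak{osp}(1|2)$ that will be needed.

\subsection{Monogenics and the scalar model}
Let $n\geqslant3$, $[n]=\{1,\dots,n\}$ and $\mu\in\CC^n$. With $R_i$ the reflection $x_i\mapsto-x_i$, the Dunkl operators are
\begin{align*}
T_i=\partial_{x_i}+\frac{\mu_i}{x_i}(1-R_i),\qquad T_i\,x_i^k=[k]_i\,x_i^{k-1},\qquad [k]_i=k+\mu_i\big(1-(-1)^k\big).
\end{align*}
The operators $x_i,T_i,R_i$ on $\cP=\CC[x_1,\dots,x_n]$ generate the rational Cherednik algebra $\bH$. Let $\Sp\neq0$ be a finite-dimensional module over the Clifford algebra with relations $\{e_i,e_j\}=2\delta_{ij}$. For $A\subset[n]$, set
\begin{align*}
\underline{D}_A=\sum_{i\in A}e_iT_i,\qquad \underline{x}_A=\sum_{i\in A}e_ix_i,\qquad R_A=\prod_{i\in A}R_i,\qquad \Gamma_A=\tfrac12\big([\underline{D}_A,\underline{x}_A]-1\big)R_A.
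\end{align*}
Except on $\Gamma_A$, the subscript is omitted when $A=[n]$. The space $\cM_N$ of Dunkl monogenics is the kernel of $\underline{D}$ on $\cP_N\otimes\Sp$, where $\cP_N$ consists of the homogeneous polynomials of degree $N$. The $\Gamma_A$ commute with $\underline{D}$ and $\underline{x}$ and realize the higher rank Bannai--Ito algebra \cite{DGV2}. These are polynomial identities in $\mu$, so they hold for complex parameters. For $n=3$ and $e_i$ the Pauli matrices, $\Gamma_{\{2,3\}},\Gamma_{\{1,3\}},\Gamma_{\{1,2\}}$ are the operators $K_1,K_2,K_3$ of \cite{DGV1}.

We shall work in a version of the scalar model of \cite{DGV2}. Let $V=\bigoplus V_N$ be the graded algebra generated by $y_1,\dots,y_n$ with the relations $y_iy_j=-y_jy_i$ for $i\neq j$. It has the basis $y^a=y_1^{a_1}\cdots y_n^{a_n}$. Let $X_i$ be left multiplication by $y_i$, let $R_i$ change the sign of $y_i$, and put
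\begin{align*}
D_i(y_i^kg)=[k]_i\,y_i^{k-1}g,\qquad H_i(y_i^kg)=(k+\mu_i+\tfrac12)\,y_i^kg,\qquad\text{for $g$ free of $y_i$.}
\end{align*}
For $i\neq j$, the operators $X_i,D_i$ anticommute with $X_j,D_j$. The bijection
\begin{align*}
V\otimes\Sp\longrightarrow\cP\otimes\Sp,\qquad y^a\otimes s\longmapsto(e_1x_1)^{a_1}\cdots(e_nx_n)^{a_n}s,
\end{align*}
carries $X_i,D_i,R_i$ to $e_ix_i,\,e_iT_i,\,R_i$. Write $X_A,D_A,H_A$ for the sums over $i\in A$. Then $\{X_A,D_A\}=2H_A$, and $\Gamma_A$ becomes the operator
\begin{align}\label{Gamma}
\Gamma_A=(H_A-\tfrac12-X_AD_A)R_A=R_A(H_A-\tfrac12-X_AD_A)
\end{align}
on $V$. Let $\cA$ be the algebra generated by the operators \eqref{Gamma}. As $\cA$-modules,
\begin{align}\label{copies}
\cM_N\cong M\otimes\Sp,\qquad M=V_N\cap\Ker\,D,
\end{align}
so that $\cM_N$ is the direct sum of $\dim\Sp$ copies of $M$. The involutions $Z_i=e_iR_i$ of \cite{DGV1} act on $M\otimes\Sp$ as $(-1)^N\otimes e_i$. For irreducible $\Sp$, the subspaces of $\cM_N$ invariant under all the $\Gamma_A$ and $Z_i$ are thus the $U\otimes\Sp$ with $U$ a submodule of $M$.

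Upon identifying $y^a$ with $x^a$, one has $X_i=x_iR_1\cdots R_{i-1}$ and $D_i=T_iR_1\cdots R_{i-1}$. In this way $V$ is the polynomial representation of $\bH$, and $\cA\subset\bH$.

\subsection{Weight modules of $\mathfrak{osp}(1|2)$}
The operators $X,D,H$ obey the relations of $\mathfrak{osp}(1|2)$,
\begin{align}\label{osp}
\{X,D\}=2H,\qquad[H,X]=X,\qquad[H,D]=-D.
\end{align}
A \emph{weight module} is a representation $Y$ of \eqref{osp} that is the direct sum of the eigenspaces $Y[h]$ of $H$. It is \emph{admissible} if these are finite-dimensional and $D$ is locally nilpotent. We write $\Ker_h(Y)=Y[h]\cap\Ker\,D$. Thus
\begin{align*}
M=\Ker_\lambda(V),\qquad\lambda=N+\gamma=\tfrac12(t_0+1),\qquad\gamma=\tfrac n2+\mu_1+\dots+\mu_n.
\end{align*}
From $[D,X^2]=2X$ one gets $DX^{2m+1}=2X^{2m}(H+m)-X^{2m+1}D$, whence
\begin{align}\label{intertwine}
DX^{2m+1}g=-X^{2m+1}Dg,\qquad g\in Y[-m],\quad m=0,1,2,\dots
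\end{align}

A finite-dimensional weight module $F$ is a direct sum of irreducible modules $E_k$, $k\geqslant0$ \cite{FSS}. The module $E_k$ is self-dual and has the weights $-k,-k+1,\dots,k$, each once; $X$ and $D$ are bijective between its consecutive weight spaces. Hence $D:F[h]\to F[h-1]$ is injective for $h\geqslant1$ and surjective for $h\leqslant0$.

\begin{Lemma}\label{Fischer}
Let $Y$ be admissible and $h\in\CC$. Suppose that $h\notin\ZZ_{\geqslant1}$ or that $Y[1-h]=0$. Then $D$ maps $Y[h]$ onto $Y[h-1]$, and $Y[h]=\Ker_h(Y)\oplus XY[h-1]$.
\end{Lemma}
\begin{proof}
It suffices to show that $DX$ is injective on $Y[h-1]$. The sCasimir operator $S=H-\frac12-XD=DX-H-\frac12$ anticommutes with $D$. Suppose that $DXf=0$ with $0\neq f\in Y[h-1]$, so that $Sf=(\frac12-h)f$. Let $j$ be maximal with $D^jf\neq0$. Computing $SD^jf$ in two ways gives
\begin{align*}
(-1)^j(\tfrac12-h)=h-j-\tfrac32.
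\end{align*}
This is impossible for odd $j$. For even $j$ it gives $h=1+j/2\in\ZZ_{\geqslant1}$ and $D^jf\in Y[1-h]$, contrary to the hypothesis.
\end{proof}

By the snake lemma, $\Ker_h$ preserves the exactness of a sequence $0\to Y'\to Y\to Y''\to0$ whenever $D$ maps $Y'[h]$ onto $Y'[h-1]$. In particular, \emph{$\Ker_h$ is exact on admissible modules if $h\notin\ZZ_{\geqslant1}$}. It then also commutes with finite sums of submodules.

\section{Symmetries of the Dirac--Dunkl operator}
In this section, $\cA$ is identified with the centralizer of $X$ and $D$ in $\bH$. Its modules are then compared with those of $\bH$.

\subsection{The centralizer of $\mathfrak{osp}(1|2)$}
With Section 6 in mind, let $\bA$ be any $\ZZ$-graded algebra with the following properties:
\begin{itemize}
\item it contains $X,D,H$ satisfying \eqref{osp}, and $[H,a]=(\deg a)\,a$ for homogeneous $a$;
\item it contains an involution $R$ of degree zero with $RaR=(-1)^{\deg a}a$;
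\item the derivations $\ad X^2$ and $\ad D^2$ are locally nilpotent.
\end{itemize}
These hold for $\bH$, because $X^2=\sum x_i^2$, $D^2=\sum T_i^2$, $[X^2,T_i]=-2x_i$ and $[D^2,x_i]=2T_i$. The odd derivations
\begin{align*}
\delta_Xa=Xa-(-1)^{\deg a}aX,\qquad\delta_Da=Da-(-1)^{\deg a}aD,
\end{align*}
make $\bA$ a weight module. As $\delta_X^2=\ad X^2$ and $\delta_D^2=\ad D^2$, the submodule $\sum_{i,j}\CC\,\delta_X^i\delta_D^ja$ generated by a homogeneous element $a$ is finite-dimensional. Therefore $\bA$ is a direct sum of modules $E_k$. The centralizer $\cO$ of $X$ and $D$ in $\bA$ lies in degree zero and is the joint kernel of $\delta_X$ and $\delta_D$.

The next statement is a scalar form of a result of Oste \cite{Oste}, and the proof uses his projection.

\begin{Proposition}\label{centralizer}
For $\bA=\bH$, one has $\cO=\cA$.
\end{Proposition}
\begin{proof}
We know that $\cA\subset\cO$. For all parameters, the centralizer of $\sum x_i^2$ and $\sum T_i^2$ in $\bH$ is generated by the $R_i$ and the angular momenta $\Lambda_{ij}=x_iT_j-x_jT_i$ \cite[Theorem 1]{CM}. For $i<j$, formula \eqref{Gamma} reads
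\begin{align*}
\Gamma_{\{i,j\}}=\big(\mu_iR_i+\mu_jR_j+\tfrac12-\Lambda_{ij}R_i\cdots R_{j-1}\big)R_iR_j.
\end{align*}
Reflections commute with the $\Lambda_{ij}$ up to sign. By induction on the number of factors $\Lambda_{ij}$, this centralizer is therefore contained in $\sum_A\cA R_A$. In particular, each $o\in\cO$ can be written $o=\sum_Ab_AR_A$ with $b_A\in\cA$.

The map $p=1-\frac12\delta_D\delta_X$ fixes $\cO$ pointwise and commutes with left multiplication by $\cO$. Since $\delta_XR_A=2X_AR_A$ and $\delta_D(X_AR_A)=[D_A,X_A]R_A$, one has $p(R_A)=-2\Gamma_A$. Hence $o=p(o)=-2\sum_Ab_A\Gamma_A\in\cA$.
\end{proof}

\subsection{Modules generated by monogenics}
The following argument is modelled on the use of tensor products with a projective Verma module by Bernstein and Gelfand \cite{BG}.

\begin{Proposition}\label{key}
Let $U$ be an $\cO$-invariant subspace of an $\bA$-module. Suppose that on $U$ one has $D=0$, $H=h$ and $R=\epsilon$, with $h\in\CC$ and $\epsilon=\pm1$. Then
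\begin{align*}
\Ker_h(\bA U)=U
\end{align*}
in each of the following cases:
\begin{enumerate}
\item[(a)] $h\notin\ZZ_{\geqslant1}$;
\item[(b)] $h\in\ZZ_{\geqslant1}$, and every element of degree zero in $\bA$ agrees on $U$ with an element of degree zero annihilated by $\delta_X^{2h-1}$.
\end{enumerate}
\end{Proposition}
\begin{proof}
Let $\mathbf{U}$ be the algebra with generators $X,D,H,R$ and relations \eqref{osp}, $R^2=1$ and $\{R,X\}=\{R,D\}=0$. It has the three properties listed above, and it maps to $\bA$. Let $Z$ be the Verma module of $\mathbf{U}$ with basis $X^jv$, $j\geqslant0$, where $Dv=0$, $Hv=hv$ and $Rv=\epsilon v$.

Let $E\subset\bA$ be a copy of $E_k$; in case (b), assume $k<2h-1$. Form $E\otimes Z$ with the rule $X(a\otimes z)=\delta_Xa\otimes z+(-1)^{\deg a}a\otimes Xz$, and likewise for $D$. For $f\in U$, the map
\begin{align*}
\varphi_f:E\otimes Z\longrightarrow\bA U,\qquad a\otimes X^jv\longmapsto aX^jf,
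\end{align*}
is a morphism of weight modules. We claim that it sends $\Ker_h(E\otimes Z)$ into $\cO f$.

The module $E\otimes Z$ is admissible with lowest weight $h-k$, which exceeds $1-h$ in case (b). Lemma~\ref{Fischer} thus applies, and $\dim\Ker_h(E\otimes Z)=(k+1)-k=1$. The element $u_k=X^kR^k\in\mathbf{U}$ has degree $k$ and $\delta_Xu_k=0$. Consequently, the elements $u_j=\delta_D^{k-j}u_k$ with $|j|\leqslant k$ span a copy $E'$ of $E_k$. By self-duality, $E\otimes E'$ contains an invariant $\sum_ja_{-j}\otimes u_j$ with $\deg a_{-j}=-j$ and $a_{-k}\neq0$. Multiplication in $\bA$ and the action of $\mathbf{U}$ on $Z$ are equivariant, so
\begin{align*}
o=\sum_ja_{-j}u_j\in\cO,\qquad w=\sum_ja_{-j}\otimes u_jv\in\Ker_h(E\otimes Z).
\end{align*}
Since $u_kv=\pm X^kv$, the vector $w$ is nonzero and spans $\Ker_h(E\otimes Z)$. As $\varphi_f(w)=of$, the claim follows.

Now let $g\in\Ker_h(\bA U)$. It is a finite sum $\sum_ib_if_i$, where $f_i\in U$ and $b_i$ is an element of degree zero in a copy $E^{(i)}\subset\bA$ of some $E_{k_i}$. In case (b), the hypothesis allows us to take $k_i<2h-1$. Put $\varphi=\sum_i\varphi_{f_i}$ on $\bigoplus_iE^{(i)}\otimes Z$. Then $g=\varphi(z)$ with $z$ of weight $h$, and $Dz\in\Ker\,\varphi$. Lemma~\ref{Fischer}, applied to $\Ker\,\varphi$, provides $z'\in\Ker\,\varphi$ of weight $h$ with $Dz'=Dz$. By the claim, $g=\varphi(z-z')\in\sum_i\cO f_i\subset U$. The opposite inclusion is clear.
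\end{proof}

\section{Representations of the Bannai--Ito algebra}
In this section, a family of submodules of $M$ is constructed. It is shown to account for all submodules as soon as one of the numbers \eqref{t} is not a positive odd integer.

\subsection{The submodules $M_J$}
The numbers \eqref{t} are constrained only by
\begin{align}\label{sum}
t_0+t_1+\dots+t_n=2N+n-1.
\end{align}
For $J\subset\{0,\dots,n\}$ put $t_J=\sum_{j\in J}t_j$, and let
\begin{align*}
\Omega=\{\,i\in\{0,\dots,n\}: t_i\text{ is a positive odd integer}\,\},\qquad I=\{\,i\in\Omega:t_i\leqslant N\,\}.
\end{align*}
We abbreviate $\{j\}$, $\{i,j\}$ and $J\cup\{i\}$ to $j$, $ij$ and $J\cup i$.

Since $\bH$ contains the $H_i$, its submodules in $V$ are spanned by monomials. For $k\geqslant1$, the number $[k]_i$ vanishes exactly when $i\in\Omega$ and $k=t_i$. The $\bH$-submodules of $V$ are therefore the sums of the spaces
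\begin{align*}
Y_J=\mathrm{Span}\{\,y^a:a_j\geqslant t_j\text{ for all }j\in J\,\},\qquad J\subset\Omega\cap[n].
\end{align*}
The quotients $Q_J=Y_J/\sum_{K\supsetneq J}Y_K$ are the composition factors of $V$. They are pairwise non-isomorphic, since the joint spectra of the $H_i$ on them differ. By looking at the highest power of a variable $y_j$ with $j\notin A$, one also sees that
\begin{align}\label{injective}
X\text{ is injective on }V\big/\textstyle\sum_{i\in A}Y_i\qquad\text{if }A\subset\Omega\cap[n]\text{ and }A\neq[n].
\end{align}

For $j\in\Omega\cap[n]$, set $M_j=M\cap Y_j$; for $n=3$ these submodules appear in \cite{Huang2}. If $0\in\Omega$, there is one more submodule,
\begin{align}\label{M0}
M_0=M\cap X^{t_0}V=X^{t_0}\,\Ker_{1-\lambda}(V),
\end{align}
where the second equality comes from \eqref{intertwine} and \eqref{injective}. A submodule of this kind is familiar from spherical harmonics on superspace \cite{Coulembier}. For $J\subset\Omega$, define
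\begin{align}\label{LJ}
M_J=\bigcap_{j\in J}M_j,\qquad L_J=M_J\Big/\sum_{i\in\Omega\setminus J}M_{J\cup i},\qquad
\ell_J=[q^N]\;\frac{q^{t_J}\prod_{i\in\Omega\setminus J}(1-q^{t_i})}{(1-q)^{n-1}},
\end{align}
where $M_\emptyset=M$ and $[q^N]$ extracts the coefficient of $q^N$. Finally, let
\begin{align*}
\Pi=\{\,J\subset\Omega:\ell_J>0\,\}.
\end{align*}
This family is made explicit in Lemma~\ref{numbers}. The numerators in \eqref{LJ} add up to $1$, so that
\begin{align}\label{total}
\sum_{J\subset\Omega}\ell_J=\binom{N+n-2}{n-2}.
\end{align}
If $j\in\Omega\setminus I$, then $M_j=0$ and $\ell_J=0$ for all $J\ni j$. The other $M_j$ are again spaces of monogenics.

\begin{Lemma}\label{shift}
Let $j\in I$. Denote by a tilde the objects obtained on replacing $(N,t_j)$ by $(N-t_j,-t_j)$, the other $t_i$ being unchanged. There is a linear isomorphism $\widetilde M\to M_j$ that carries each $\widetilde\Gamma_A$ to $\pm\Gamma_A$, and $\widetilde M_J$ onto $M_{J\cup j}$ for all $J\subset\widetilde\Omega=\Omega\setminus j$. Moreover, $\widetilde\ell_J=\ell_{J\cup j}$.
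\end{Lemma}
\begin{proof}
The new data satisfy \eqref{sum}. For $j=0$ the $\mu_i$ do not change, and the map is $X^{t_0}$, by \eqref{M0}. For $j\geqslant1$, take $g\mapsto g\,y_j^{t_j}$. Here $\widetilde\mu_j=-\mu_j$, and $[k+t_j]_j=k+\widetilde\mu_j(1-(-1)^k)$. The map is thus a bijection $V\to Y_j$ that carries $X_i$ to $X_i$, $\widetilde D_i$ to $D_i$ and $R_i$ to $\pm R_i$. In both cases the submodules correspond as stated, because \eqref{injective} gives $X^{t_0}V\cap Y_i=X^{t_0}Y_i$ when $0\in\Omega$. The last assertion is read from \eqref{LJ}.
\end{proof}

\subsection{The CK map and the exchange of $t_0$ and $t_n$}
Permutations that mix the total Casimir operator with the individual ones are known for the Racah algebra of rank two \cite{CFR}. We need a symmetry of this type on the monogenics themselves.

\begin{Proposition}\label{swap}
Suppose that $n\notin\Omega$. Denote by a hat the objects obtained on exchanging $t_0$ and $t_n$, with $N$ fixed. There is a linear isomorphism $\theta:M\to\widehat M$ such that, for every partition $[n-1]=B\sqcup C$,
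\begin{align}\label{theta}
\theta\,\Gamma_C=\widehat\Gamma_C\,\theta,\qquad\theta\,\Gamma_{C\cup n}=(-1)^{N+1}\,\widehat\Gamma_{B\cup n}\,\theta.
\end{align}
It maps $M_j$ onto $\widehat M_j$ for $j\in\Omega\cap[n-1]$, and $M_0$ onto $\widehat M_n$ if $0\in\Omega$.
\end{Proposition}
\begin{proof}
Let $V'$ be the subalgebra generated by $y_1,\dots,y_{n-1}$, and put $X'=X_{[n-1]}$ and $D'=D_{[n-1]}$. For $f=\sum_ky_n^kf_k$ with $f_k\in V'$, the equation $Df=0$ reads
\begin{align}\label{CK}
[k+1]_n\,f_{k+1}=(-1)^{k+1}D'f_k,\qquad k\geqslant0.
\end{align}
As $n\notin\Omega$, the restriction $\rho:f\mapsto f_0$ is a bijection $M\to V'_N$. Its inverse is the CK map of \cite{DGV1,DGV2}.

On the other hand, $y_n^kg\equiv\pm X'^kg$ modulo $XV$ for $g\in V'$, and $V'\cap XV=0$. Hence $V=V'\oplus XV$; let $\pi$ be the projection on $V'$. Since $\widehat\lambda=(t_n+1)/2\notin\ZZ_{\geqslant1}$, Lemma~\ref{Fischer} shows that $\pi$ restricts to a bijection $\widehat M\to V'_N$. Define $\theta$ by $\pi\theta=\rho$.

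The operator $\Gamma_C=\widehat\Gamma_C$ preserves $V'$, $y_nV$ and $XV$, which gives the first relation in \eqref{theta}. For $f\in M$ one has $D_{C\cup n}f=-D_Bf$ and $H_{C\cup n}f=(\lambda-H_B)f$, so that \eqref{Gamma} yields
\begin{align*}
\rho\,\Gamma_{C\cup n}f=R_C\big(\tfrac12t_0-H_B+X_CD_B\big)\rho f.
\end{align*}
For $g\in V'_N$ one has $\widehat D_ng=0$, $R_ng=g$ and $(\widehat H_n-\frac12)g=-\frac12t_0g$. Writing $X_{B\cup n}=X-X_C$, one finds
\begin{align*}
\pi\,\widehat\Gamma_{B\cup n}g=\big(H_B-\tfrac12t_0+X_CD_B\big)R_Bg=-R_B\big(\tfrac12t_0-H_B+X_CD_B\big)g.
\end{align*}
Now $R_B=(-1)^NR_C$ on $V'_N$, and $\pi\widehat\Gamma_A=\pi\widehat\Gamma_A\pi$ because $\widehat\Gamma_A$ preserves $XV$. The second relation follows.

Lemma~\ref{Fischer}, applied to $\widehat Y_j$, gives $\pi(\widehat M_j)=\pi(\widehat Y_j\cap V_N)$. For $j<n$ this is $Y_j\cap V'_N$, which equals $\rho(M_j)$ by \eqref{CK}. For $j=n$ it is $X'^{t_0}V'_{N-t_0}$, which equals $\rho(M_0)$ by \eqref{M0} and the bijectivity of $\rho$ in degree $N-t_0$.
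\end{proof}

\begin{Proposition}\label{good}
Suppose that $\Omega\neq\{0,\dots,n\}$. Then:
\begin{enumerate}
\item[(i)] $\dim L_J=\ell_J$ for all $J\subset\Omega$, and the $L_J$ with $J\in\Pi$ are irreducible and pairwise non-isomorphic;
\item[(ii)] the composition factors of $M_J$ are the $L_K$ with $J\subset K\in\Pi$, each occurring once;
\item[(iii)] every submodule of $M$ is a sum of modules $M_J$ with $J\in\Pi$.
\end{enumerate}
In particular, for $J\in\Pi$ the module $M_J$ has a unique maximal submodule, with quotient $L_J$.
\end{Proposition}
\begin{proof}
By relabelling the $y_i$ and applying Proposition~\ref{swap}, we may assume $0\notin\Omega$, that is, $\lambda\notin\ZZ_{\geqslant1}$. Then $\Ker_\lambda$ is exact, so $L_J=\Ker_\lambda(Q_J)$. By Lemma~\ref{Fischer}, its dimension is the coefficient of $q^N$ in $(1-q)$ times the Hilbert series of $Q_J$. This is $\ell_J$.

By Propositions~\ref{centralizer} and \ref{key}, a nonzero submodule $U\subset L_J$ equals $\Ker_\lambda(\bH U)$. Since $Q_J$ is irreducible, $U=L_J$. Similarly, the graph of an isomorphism $L_J\to L_K$ with $J\neq K$ in $\Pi$ would be $\Ker_\lambda$ of a submodule of $Q_J\oplus Q_K$. This is impossible, as the only submodules are $0$, $Q_J$, $Q_K$ and their sum. This proves (i), and (ii) follows by exactness.

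For a submodule $U\subset M$, the space $\bH U$ is a sum of modules $Y_J$. Hence $U=\Ker_\lambda(\bH U)$ is a sum of modules $M_J$. A term with $J\notin\Pi$ can be replaced by $\sum_iM_{J\cup i}$, and repeating this gives (iii). Finally, by (ii) and (iii), a proper submodule of $M_J$ is a sum of modules $M_K$ with $K\supsetneq J$.
\end{proof}

\section{Structure of the space of Dunkl monogenics}
In this section, the module $M$ is described for all values of the parameters. The criteria for irreducibility and complete reducibility are then derived.

\subsection{The family $\Pi$}
\begin{Lemma}\label{numbers}
If $\Omega=\{0,\dots,n\}$, then $\ell_0,\dots,\ell_n$ have a common value $\ell$, and $\ell_\emptyset=-2\ell$. In general, a subset $J\subset\Omega$ belongs to $\Pi$ if and only if $t_J\leqslant N$ and one of the following holds:
\begin{enumerate}
\item[(a)] $|I\setminus J|\leqslant n-2$;
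\item[(b)] $|I\setminus J|=n-1$ and $t_a+t_b\leqslant N+t_J$, where $a,b$ are the two indices outside $I\setminus J$;
\item[(c)] $|I\setminus J|=n$ and $t_a\leqslant N$, where $a$ is the index outside $I\setminus J$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Put $p_i=1+q+\dots+q^{t_i-1}$ for $i\in\Omega$. Suppose that $\Omega=\{0,\dots,n\}$. By \eqref{sum}, the polynomial $\sum c_kq^k=(1-q)\prod_{i\neq j}p_i$ has degree $2N-t_j$, and $c_k=-c_{2N-t_j-k}$. Hence $\ell_j=c_{N-t_j}$ and $\ell_\emptyset=c_N-c_{N-t_j}=-2\ell_j$.

In general, $\ell_J=0$ if $t_J>N$. If $t_J\leqslant N$, then $J\subset I$ and
\begin{align*}
\ell_J=[q^{N-t_J}]\;(1-q)^{s-n+1}\prod_{i\in I\setminus J}p_i,\qquad s=|I\setminus J|.
\end{align*}
For $s\leqslant n-2$, all coefficients of this series are positive. For $s=n-1$, it is a polynomial of degree $2N-t_a-t_b$ with positive coefficients, which gives (b).

Let $s=n$. By \eqref{sum}, $t_a$ is an odd integer and the polynomial has degree $2N-t_a$. If $t_a>N$, then $J=\emptyset$ and $\ell_J=0$. Otherwise, either $J=\{a\}$ and $t_a>0$, or $J=\emptyset$ and $t_a<0$. Set $m_i=(|t_i|-1)/2$ for all $i$. In both cases $N-t_J=\sum_{i\neq a}m_i-m_a$. Thus $\ell_J$ is the multiplicity of the spin $m_a$ in the tensor product of the representations of $SO(3)$ of spins $m_i$, $i\neq a$. By the Clebsch--Gordan rule, it is positive if no $2m_i$ exceeds $m_0+\dots+m_n$. This sum is $N-1$ in the first case and $N+2m_a$ in the second, while $2m_i\leqslant N-1$ for $i\in I$. Hence $\ell_J>0$.

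Finally, if $s=n+1$, then $J=\emptyset$ and $\ell_\emptyset=-2\ell<0$ by the case just treated.
\end{proof}

\subsection{Dimension, composition factors and submodules}
A subfamily $\cU$ of a family of sets is an \emph{up-set} if every member of the family that contains a member of $\cU$ belongs to $\cU$. Let
\begin{align*}
\mathfrak{h}=\CC^{n+1}/\CC(1,\dots,1),
\end{align*}
and let $\varepsilon_0,\dots,\varepsilon_n\in\mathfrak{h}$ be the classes of the standard basis vectors. We say that $c\in\mathfrak{h}$ is \emph{constant on $J$} if $c_i=c_j$ for all $i,j\in J$.

\begin{Theorem}\label{main}
Let $n\geqslant3$, $N\geqslant0$ and $\mu\in\CC^n$. The space $\cM_N$ is the direct sum of $\dim\Sp$ copies of the $\cA$-module $M$, which has the following structure.

\smallskip\noindent
(a) If $|I|\leqslant n$, then $\dim M=\binom{N+n-2}{n-2}$. The composition factors are the $L_J$ with $J\in\Pi$. They have dimensions $\ell_J$, are pairwise non-isomorphic, and occur once each. The map $\cU\mapsto\sum_{J\in\cU}M_J$ is an isomorphism from the lattice of up-sets of $\Pi$ onto the lattice of submodules of $M$.

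\smallskip\noindent
(b) If $|I|=n+1$, then $\dim M=\binom{N+n-2}{n-2}+\ell$, with $\ell>0$. The modules $L_0,\dots,L_n$ are all isomorphic to one irreducible module $L$ of dimension $\ell$. Let $\Pi_2=\{J:|J|\geqslant2,\ t_J\leqslant N\}$. The distinct composition factors of $M$ are $L$, with multiplicity $n$, and the $L_J$ with $J\in\Pi_2$, of dimension $\ell_J$ and multiplicity one. There is an isomorphism
\begin{align}\label{head}
M\Big/\sum_{J\in\Pi_2}M_J\;\cong\;L\otimes\mathfrak{h}
\end{align}
under which $M_j$ has image $L\otimes\varepsilon_j$. For a submodule $U$, let $L\otimes\cE$ be its image in \eqref{head}, and let $\cU$ be the set of $J\in\Pi_2$ such that $L_J$ is a composition factor of $U$. Then $U\mapsto(\cE,\cU)$ is an isomorphism of ordered sets onto the set of pairs in which $\cU$ is an up-set of $\Pi_2$ and $\cE\subset\mathfrak{h}$ is a subspace whose elements are constant on every $J\in\Pi_2\setminus\cU$.
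\end{Theorem}

\begin{proof}
The first assertion is \eqref{copies}. If $\Omega\neq\{0,\dots,n\}$, part (a) follows from Proposition~\ref{good} and \eqref{total}. Assume from now on that $\Omega=\{0,\dots,n\}$. By Lemma~\ref{numbers}, $\ell>0$ if $|I|=n+1$. Otherwise some $t_j$ exceeds $N$, and $\ell=\ell_j=0$.

\smallskip
\emph{Step 1: the modules $M_j$.} By Lemma~\ref{shift}, Proposition~\ref{good} applies to every nonzero $M_j$. Hence, for $J\neq\emptyset$, one has $\dim L_J=\ell_J$, and the composition factors of $M_J$ are the $L_K$ with $J\subset K\in\Pi$, each once. For $J\in\Pi$, the module $M_J$ has a unique maximal submodule, with quotient $L_J$. Furthermore, $L_J\not\cong L_K$ for distinct $J,K\in\Pi$ that intersect.

\smallskip
\emph{Step 2: the composition factors of $M$.} The operator $D$ is surjective on $Q_J$ if $\emptyset\neq J\subset[n]$. Indeed, choose $j\in J$. For $k\geqslant t_j$ and $g$ free of $y_j$,
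\begin{align*}
D(y_j^{k+1}g)=[k+1]_j\,y_j^kg\pm y_j^{k+1}Dg,\qquad[k+1]_j\neq0,
\end{align*}
and surjectivity follows by induction on the degree of $g$. Consequently, $D$ is surjective and $\Ker_\lambda$ is exact on the $\bH$-modules of finite length that are weight modules and have all their composition factors among these $Q_J$.

The module $Y_+=Y_1+\dots+Y_n$ is of this kind. The quotient $Q_\emptyset=V/Y_+$ is finite-dimensional and $\lambda\geqslant1$, so $\Ker_\lambda(Q_\emptyset)=0$. Therefore
\begin{align*}
M=\Ker_\lambda(Y_+)=M_1+\dots+M_n,
\end{align*}
and $M$ has a filtration with quotients
\begin{align}\label{pieces}
\Ker_\lambda(Q_J)=M_J\Big/\sum_{i\in[n]\setminus J}M_{J\cup i},\qquad\emptyset\neq J\subset[n].
\end{align}
By Step 1, the composition factors of \eqref{pieces} are those among $L_J$ and $L_{J\cup0}$ that are nonzero. A composition series of $M$ thus consists of the $L_J$ with $J\in\Pi$ and $J\neq\{0\}$, each listed once. By \eqref{total} and Lemma~\ref{numbers},
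\begin{align*}
\dim M=\binom{N+n-2}{n-2}-\ell_\emptyset-\ell_0=\binom{N+n-2}{n-2}+\ell.
\end{align*}

\smallskip
\emph{Step 3: $L_J\not\cong L_K$ for disjoint $J,K\in\Pi$ with $|J|,|K|\geqslant2$.} We may assume $0\notin J$. Choose a two-element subset $A=\{i,j\}\subset J$. The operator $\Gamma_A$ commutes with $H_A$ and $D_A$, and $\Gamma_A^2=(H_A-\frac12)^2$ on $\Ker\,D_A$. Apply $D_A$ to a joint eigenvector of $\Gamma_A$ and $H_A$ for as long as the result is nonzero. This shows that on $Q_J$ and on $Q_{K\setminus0}$, every eigenvalue of $\Gamma_A$ is, up to sign, an eigenvalue of $H_A-\frac12$. On $y^a$ the latter operator equals $a_i+a_j+\frac12-\frac12t_A$.

In $Q_J$ one has $a_i\geqslant t_i$ and $a_j\geqslant t_j$, so the eigenvalues have modulus at least $\frac12(t_A+1)$. In $Q_{K\setminus0}$ one has $a_i<t_i$ and $a_j<t_j$, so they have modulus at most $\frac12(t_A-1)$. By Step 2, $L_J$ and $L_K$ are subquotients of $Q_J$ and $Q_{K\setminus0}$ respectively. They are therefore not isomorphic.

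\smallskip
\emph{Step 4: proof of (a).} We record the following fact.
\begin{align}\label{star}
\text{If $L_J$ occurs once in $M$ and occurs in a submodule $U$, then $M_J\subset U$.}
\end{align}
Indeed, if $M_J\not\subset U$, then by Step 1 the submodule $M_J/(M_J\cap U)$ of $M/U$ has the quotient $L_J$, which would occur twice in $M$.

Suppose $\ell=0$. All members of $\Pi$ then have at least two elements, and by Steps 1--3 no composition factor of $M$ is repeated. For a submodule $U$, let $\cU$ be the set of $J$ such that $L_J$ occurs in $U$. By \eqref{star} and Step 1, $\cU$ is an up-set and $U=\sum_{J\in\cU}M_J$. Conversely, for any up-set $\cU$ the composition factors of this sum are indexed by $\cU$. This proves (a). Assume henceforth that $\ell>0$, so that $\Pi$ consists of $\Pi_2$ and the $n+1$ singletons.

\smallskip
\emph{Step 5: the isomorphism \eqref{head}.} Apply $\Ker_\lambda$ to $Y_+/\sum_{1\leqslant i<j}Y_{ij}=Q_1\oplus\dots\oplus Q_n$, and then divide by the images of the $M_{0j}$. By exactness and \eqref{pieces}, the left-hand side of \eqref{head} is $L_1\oplus\dots\oplus L_n$, with $M_j$ mapping onto $L_j$ for $j\geqslant1$. The map from $M_0$ to this sum factors through $L_0$. We claim that each component $L_0\to L_j$ is nonzero.

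If not, $M_0\subset M_{0j}+\sum_{i\in[n]\setminus j}M_i$. For every $g\in\Ker_{1-\lambda}(V)$ one then has
\begin{align*}
X^{t_0}g\in X^{t_0}Y_j+\sum_{i\in[n]\setminus j}Y_i,
\end{align*}
and \eqref{injective} gives $g\in Y_+$. The map $\Ker_{1-\lambda}(V)\to\Ker_{1-\lambda}(Q_\emptyset)$ is thus zero. However, $1-\lambda\leqslant0$, so by Lemma~\ref{Fischer} this map is surjective and its target has dimension $\ell_0>0$. This contradiction proves the claim.

The components $L_0\to L_j$ are therefore isomorphisms. Use their negatives to identify $L_j$ with $L\otimes\varepsilon_j$, where $L=L_0$. Then $M_0$ has image $L\otimes\varepsilon_0$, since $\varepsilon_0=-\varepsilon_1-\dots-\varepsilon_n$. For $J\in\Pi_2$ and $j\in J$, Step 1 gives $L\cong L_j\not\cong L_J$. With Steps 2 and 3, this proves the assertions on composition factors.

\smallskip
\emph{Step 6: the submodules.} Let $\bB$ be the image of $\cA$ in $\mathrm{End}(M)$. Choose a primitive idempotent $e\in\bB$ belonging to $L$, so that $\dim eL=1$ and $eL_J=0$ for $J\in\Pi_2$. Then \eqref{head} identifies $eM$ with $\mathfrak{h}$, and the subspace attached to $U$ is $\cE=eU$. By Step 1, $\bB\varepsilon_i=M_i$. For $J\in\Pi_2$, consider the subspace
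\begin{align*}
\mathfrak{h}_J=\{\,c\in eM:L_J\text{ does not occur in }\bB c\,\}.
\end{align*}
It contains $\varepsilon_i$ if and only if $i\notin J$. The $\varepsilon_i$ with $i\notin J$ span the space of vectors constant on $J$. When $|J|=2$, this space is a hyperplane and must equal $\mathfrak{h}_J$. For general $J$, suppose $c_i\neq c_j$ with $i,j\in J$. Then $L_{ij}$ occurs in $\bB c$, so $M_J\subset M_{ij}\subset\bB c$ by \eqref{star}. In all cases, therefore,
\begin{align}\label{constant}
\mathfrak{h}_J=\{\,c\in\mathfrak{h}:c\text{ is constant on }J\,\}.
\end{align}

By \eqref{star} and \eqref{constant}, the pair attached to a submodule satisfies the conditions of the theorem. Conversely, a pair $(\cE,\cU)$ satisfying them is attached to $\bB\cE+\sum_{J\in\cU}M_J$. Finally, the pair attached to $U+U'$ is $(\cE+\cE',\,\cU\cup\cU')$, and the length of $U$ is $\dim\cE+|\cU|$. Hence $U\subset U'$ if and only if $\cE\subset\cE'$ and $\cU\subset\cU'$.
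\end{proof}

\subsection{Irreducibility and complete reducibility}
\begin{Corollary}\label{irreducible}
The module $M$ is irreducible if and only if none of $t_0,\dots,t_n$ is an odd integer between $1$ and $N$. It is reducible and completely reducible in exactly the following cases:
\begin{itemize}
\item $n=3$, $|I|\in\{2,3\}$ and $t_I=N+1$;
\item $n=3$, $|I|=4$ and $t_0=t_1=t_2=t_3$;
\item $n\geqslant4$, $t_i=1$ for all $i\in I$, and $(|I|,N)$ is one of $(n-1,1)$, $(n,2)$, $(n+1,1)$.
\end{itemize}
\end{Corollary}
\begin{proof}
By Theorem~\ref{main}, $M$ is irreducible if and only if $|\Pi|=1$. It is completely reducible if and only if no member of $\Pi$ contains another. We apply Lemma~\ref{numbers}, writing $u_i=t_i-1\geqslant0$ for $i\in I$ and $u_J=\sum_{j\in J}u_j$.

If $I=\emptyset$, then $\Pi=\{\emptyset\}$. If $1\leqslant|I|\leqslant n-2$, then $\Pi$ contains $\emptyset$ and a singleton.

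If $|I|=n-1$, then $\Pi$ contains all singletons of $I$. Complete reducibility means that it contains neither $\emptyset$ nor a pair, that is, $u_I\leqslant N-1\leqslant u_J$ for all pairs $J\subset I$. For $n=3$ this says $t_I=N+1$. For $n\geqslant4$ it says that all $u_i$ vanish and $N=1$.

If $|I|=n$, the remaining number $t_a$ is an odd integer. If it is negative, $\Pi$ contains $\emptyset$ and all singletons of $I$. Otherwise $t_a>N$, and $u_I\leqslant N-2$ by \eqref{sum}. The minimal members of $\Pi$ are then all the pairs in $I$. Complete reducibility means $u_J\geqslant N-2$ for all triples $J\subset I$. For $n=3$ this says $t_I=N+1$, which in turn forces $t_a>N$. For $n\geqslant4$ it says that all $u_i$ vanish and $N=2$.

If $|I|=n+1$, then $\Pi$ contains all singletons and $u_I=2N-2$. Complete reducibility means $u_J\geqslant N-1$ for all pairs $J$. On adding the inequalities for two disjoint pairs, one sees that this holds exactly when all $u_i$ are equal, for $n=3$, and when all $u_i$ vanish, for $n\geqslant4$.
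\end{proof}

\subsection{The case of $S^2$}
Take $n=3$ and $\Sp=\CC^2$. For $\mu_i\geqslant0$ one has $t_1,t_2,t_3\leqslant0$ and $t_0>N$, and the decomposition of \cite{DGV1} is recovered. In general, $\cM_N$ is the sum of two irreducible modules of dimension $N+1$ if and only if none of the four numbers
\begin{align*}
-2\mu_1,\qquad-2\mu_2,\qquad-2\mu_3,\qquad2(N+\mu_1+\mu_2+\mu_3+1)
\end{align*}
is an odd integer between $1$ and $N$. Its dimension is $2(N+1)$ unless all four are such integers. In that case, with $m_i=(t_i-1)/2$, the number $\ell$ counts the integers lying both in $[\,|m_0-m_1|,\,m_0+m_1]$ and in $[\,|m_2-m_3|,\,m_2+m_3]$. This gives
\begin{align*}
\dim\cM_N=2(N+1)+2\min_{0\leqslant i\leqslant3}\min(t_i,\,N+1-t_i).
\end{align*}
The smallest example is $N=1$ with $\mu_1=\mu_2=\mu_3=-\frac12$. Every linear polynomial is then monogenic, and $K_1,K_2,K_3$ all act on $M=V_1$ as $-\frac12$. Every subspace of $M\cong\mathfrak{h}$ is a submodule, in agreement with Theorem~\ref{main}(b).

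\section{Arbitrary reflection groups}
In this section, Lemma~\ref{Fischer} and Proposition~\ref{key} are applied to any finite reflection group $W\subset O(n)$, $n\geqslant2$, with any complex multiplicity function $\kappa$.

With sums over the positive roots and $s_\alpha$ the corresponding reflections, put
\begin{align*}
T_i=\partial_{x_i}+\sum_{\alpha>0}\kappa_\alpha\,\alpha_i\,\frac{1-s_\alpha}{\langle\alpha,x\rangle},\qquad\gamma=\frac n2+\sum_{\alpha>0}\kappa_\alpha,\qquad\lambda=N+\gamma.
\end{align*}
Let $\bH$ now be generated by the $x_i$, the $T_i$ and $W$. It acts on $\cP$ and on $\cP_{\mathrm{loc}}=\cP[\,\|x\|^{-2}]$. The operators $X=\underline{x}$, $D=\underline{D}$ and $H=\sum x_i\partial_{x_i}+\gamma$ satisfy \eqref{osp} \cite{OSS}, and $\cM_N=\Ker_\lambda(\cP\otimes\Sp)$.

Let $\bA$ be the algebra of operators on $\cP_{\mathrm{loc}}\otimes\Sp$ generated by $\bH$, by $\mathrm{End}(\Sp)$ and by $R:f(x)\mapsto f(-x)$. It has the properties required in Section 3, for the same reasons as before. The symmetry algebra is the centralizer $\cO$ of $\underline{x}$ and $\underline{D}$ in $\bA$. Since $H\in\bH$, the $\bH$-submodules $Y$ of $\cP_{\mathrm{loc}}$ are graded, and the $\bA$-submodules of $\cP_{\mathrm{loc}}\otimes\Sp$ are the spaces $Y\otimes\Sp$.

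\begin{Theorem}\label{general}
Let $W$, $\kappa$ and $N$ be arbitrary.

\smallskip\noindent
(a) The $\bH$-module $\cP$ has a largest finite-dimensional quotient $F$, possibly zero, and
\begin{align*}
\dim\cM_N=\dim\Sp\cdot\left[\binom{N+n-2}{n-2}+\max\big(0,\,\dim F_{N-1}-\dim F_N\big)\right].
\end{align*}
(b) If $\gamma\notin\{1-N,2-N,\dots,1\}$, the $\cO$-submodules of $\cM_N$ are the spaces $\cM_N\cap(Y\otimes\Sp)$, with $Y$ an $\bH$-submodule of $\cP$. Each composition factor $Q$ of $\cP$ with $\dim Q_N>\dim Q_{N-1}$ gives one composition factor of $\cM_N$, of dimension $\dim\Sp\cdot(\dim Q_N-\dim Q_{N-1})$, and there are no others. Here subscripts refer to the degree in $\cP$.

\smallskip\noindent
(c) If $\gamma\in\{1-N,2-N,\dots,1\}$, the $\cO$-submodules of $\cM_N$ are the spaces $\cM_N\cap\underline{x}^{2\lambda-1}(Y\otimes\Sp)$, with $Y$ an $\bH$-submodule of $\cP_{\mathrm{loc}}$.
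\end{Theorem}
\begin{proof}
(a) Let $\Delta=\sum T_i^2$ and $\cP^\circ=\bigcap_k\Delta^k\cP$. For $a\in\bH$, choose $j$ with $(\ad\Delta)^{j+1}a=0$. Then $a\Delta^{k+j}\in\Delta^k\bH$ for all $k$, so $\cP^\circ$ is a submodule. By Lemma~\ref{Fischer}, $D$ is surjective in all large degrees, and so is $\Delta=D^2$. Thus $\cP^\circ$ has finite codimension. Every finite-dimensional quotient of $\cP$ is annihilated by a power of $\Delta$, so $F=\cP/\cP^\circ$ is the largest one.

In each degree the decreasing sequence $\Delta^k\cP$ stabilizes, whence $\Delta\cP^\circ=\cP^\circ$. Therefore $D$ is surjective on $\cP^\circ\otimes\Sp$, and it has the same cokernel on $\cP\otimes\Sp$ as on $F\otimes\Sp$. By Section 2.2, the map $D:F_N\otimes\Sp\to F_{N-1}\otimes\Sp$ is injective or surjective. The formula follows from the rank--nullity theorem.

(b) The spaces in question are clearly submodules. Either $\lambda\notin\ZZ_{\geqslant1}$, or $\gamma$ is an integer at least $2$. In the second case, $1-\lambda$ is not a weight of $\cP$. Moreover, on vectors of degree $N$, an element of degree zero in $\bA$ acts as a combination of terms $x^aT^bc$ with $|a|=|b|\leqslant N$, where $c$ lies in the algebra generated by $W$, $R$ and $\mathrm{End}(\Sp)$. These terms are annihilated by $\delta_X^{2N+2}=(\ad\|x\|^2)^{N+1}$, and $2N+2\leqslant2\lambda-1$.

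In both cases, Lemma~\ref{Fischer} and Proposition~\ref{key} thus apply at the weight $\lambda$ to all subquotients of $\cP\otimes\Sp$. Hence every submodule $U\subset\cM_N$ equals $\cM_N\cap\bA U$, the functor $\Ker_\lambda$ is exact on these subquotients, and $\Ker_\lambda(Q\otimes\Sp)$ is zero or irreducible, of the stated dimension.

(c) Again the spaces in question are submodules. Here $\lambda\in\ZZ_{\geqslant1}$, and we use the Kelvin inversion. The operator $\underline{x}$ is invertible on $\cP_{\mathrm{loc}}\otimes\Sp$. By \eqref{intertwine}, $\underline{x}^{1-2\lambda}$ embeds $\cM_N$ in $\Ker_{1-\lambda}(\cP_{\mathrm{loc}}\otimes\Sp)$ as an $\cO$-module. Given a submodule $U\subset\cM_N$, write $\bA\,\underline{x}^{1-2\lambda}U=Y\otimes\Sp$. Since $1-\lambda\leqslant0$, Proposition~\ref{key}(a) gives $\Ker_{1-\lambda}(Y\otimes\Sp)=\underline{x}^{1-2\lambda}U$. This implies $U=\cM_N\cap\underline{x}^{2\lambda-1}(Y\otimes\Sp)$.
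\end{proof}

The passage to $\cP_{\mathrm{loc}}$ in (c) cannot be avoided in general. For $W=\ZZ_2^n$ and $\Omega=I=\{0\}$, the module $\cP$ is irreducible, whereas $\underline{x}^{t_0}\cM_{N-t_0}$ is a nonzero proper submodule of $\cM_N$.

\section{Conclusion}
The Dunkl monogenics for $\ZZ_2^n$ have been described as Bannai--Ito modules in every rank and degree and for all complex parameters. The dimension, the composition factors and the lattice of submodules of $M$ were found explicitly, and they are symmetric in $t_0,\dots,t_n$. In particular, the exact range of parameters in which the decompositions into irreducible modules of \cite{DGV1,DGV2} remain valid is given by Corollary~\ref{irreducible}.

For other reflection groups, Theorem~\ref{general} also covers all parameters, but it is a reduction to the Cherednik algebra and not an explicit list. Making it explicit requires the submodules of $\cP$ and, for $N+1$ values of $\gamma$, those of $\cP_{\mathrm{loc}}$. Their determination is not attempted here.

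\end{document}
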